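# Out-of-Core Scheduling of Task Trees: Hardness and a Constant-Factor Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Many large computations, including sparse matrix factorizations, are trees of tasks in which each task consumes the outputs of its children. When the waiting outputs do not fit in memory, parts of them must be written to disk. The MinIO problem asks for a task order and a set of writes that minimize the total volume written.

An order that minimizes peak memory can be found in polynomial time. Marchal, McCauley, Simon, and Vivien showed that neither this order nor the best postorder is within a constant factor of optimal for MinIO, and they left the complexity of the problem open.

We show that MinIO is strongly NP-hard. We also give a deterministic polynomial-time $O(1)$-approximation algorithm, which works for all trees and all data sizes and uses no extra memory.

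## 1 Introduction

A computation that outgrows main memory must move data to disk and back. The amount it moves depends heavily on the order of its tasks.

**Task Trees.** In a ***task tree***, each task produces one output, which is used only by its parent. Expression trees have this form, as do the elimination trees of multifrontal sparse solvers. Outputs vary widely in size, and each must be stored until its parent runs.

**Partial Writes.** A paging system can evict part of an output and keep the rest in memory. For a fixed task order, it is optimal to evict the data that is needed furthest in the future [12]. The difficulty lies in choosing the order.

**Peak Memory Versus Volume.** An order with low peak memory may alternate between subtrees. If memory is slightly too small, it may pay for a write at every switch. A better schedule writes part of one subtree once and leaves that subtree alone while the others run. But postponing a subtree can raise the memory demand, and the best data to write may be spread over many subtrees at different depths. The order and the writes must therefore be chosen together.

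### 1.1 Results

We give a deterministic polynomial-time $O(1)$-approximation algorithm for MinIO (Theorem 16). To our knowledge, this is the first constant-factor guarantee for the problem. Our constant is large, just under $2^{17}$, and we have not optimized it.

We also show that MinIO is strongly NP-hard, even if the tree consists of paths attached to a common root (Theorem 17). This settles the complexity question of [12].

The algorithm sweeps greedily through the tree and produces a schedule together with a linear inequality that every valid schedule satisfies. Roughly, the inequality says that a much cheaper schedule must write a large *fraction* of certain outputs. We use these inequalities as cutting planes to decide which outputs to write in full.

### 1.2 Related Work

Sethi and Ullman [13] treated expression trees with unit-size values. Liu [11] minimized peak memory for arbitrary sizes, and Jin et al. [10] developed a general theory of dominant schedules for that objective.

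For I/O volume, Jacquelin et al. [9] proved NP-hardness when each output must be written entirely or not at all. With partial writes, Agullo et al. [1] found the best postorder. The closest work to ours is that of Marchal et al. [12], whose model we use. Besides the negative results mentioned above, they proved that a postorder is optimal for unit sizes and proposed a heuristic that performs well in experiments.

The red-blue pebble game [7] models I/O on general DAGs with unit-size values. Hardness results [4] and approximations that use extra memory [2] are known. Gleinig and Hoefler [5] estimate the cost for trees within a factor of 2 by counting leaves, each of which must be loaded. MinIO has no such compulsory cost, and its optimum may be tiny compared with the data sizes.

We borrow several techniques. Our pieces are a truncated form of Liu's hill–valley segments [11], built by bottom-up merging as in Horn's algorithm [8]. Using a rounding procedure as a separation oracle follows Carr et al. [3]. Lemma 4 is the standard random-shift rounding.

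## 2 Preliminaries

### 2.1 Problem Definition

An instance consists of a rooted tree $T$ with $n$ nodes, a positive integer weight $w_v$ (the output size) for each node, and an integer memory size $M$. Numbers are given in binary.

Let $T_v$ be the subtree rooted at $v$ and let $\mathrm{ch}(v)$ be the set of children of $v$. A node is ***under*** $v$ if it lies in $T_v$, and ***strictly under*** $v$ if it also differs from $v$. For a set $A$, let $\mathrm{anc}(A)$ be the set of proper ancestors of its members. For a function $g$ on nodes, write $g(A)=\sum_{v\in A}g_v$. We write $a^+=\max\{a,0\}$.

Running $v$ takes $\max\{w_v,w(\mathrm{ch}(v))\}$ units of memory, and we assume that this is at most $M$.

**States.** We reverse time, so that parents are executed before their children. This does not change which outputs are waiting while a task runs.

A ***state*** is a set $S$ of nodes closed under taking parents. Its ***frontier*** $\partial S$ consists of the highest nodes outside $S$. The ***increment*** of $v$ is $\mathrm{inc}(v)=w(\mathrm{ch}(v))-w_v$, the change in frontier weight when $v$ is executed. We use the same terms within any subtree.

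**Valid Schedules and Cost.** A ***schedule*** is an order of the nodes, parents first, together with integers $0\le\tau_v\le w_v$. We say that $\tau_v$ units of $v$ are ***written***. The schedule is ***valid*** if, whenever $v$ is executed from state $S$,

$$\max\{w_v,w(\mathrm{ch}(v))\}+\sum_{u\in\partial S\setminus\{v\}}(w_u-\tau_u)\le M. \tag{1}$$

***MinIO*** asks for a valid schedule of minimum cost $\tau(T)$. We denote this minimum by $\mathrm{OPT}$.

The ***need*** of an execution is the left side of (1) with $\tau=0$. It is the larger of the frontier weights before and after the execution.

We say that going from $S$ to $S'$ ***costs at most $K$*** if some order of $S'\setminus S$ satisfies (1) for some $\tau$ with $\tau(T)\le K$. Consecutive transitions can be combined by taking the coordinatewise maximum of their vectors, so these cost bounds add.

### 2.2 Pieces and Steps

We give each node $v$ a ***piece*** $Q_v$, which is a sequence of executions in $T_v$ beginning with $v$. We also give it a ***barrier*** $b_v$ and an ***exit time*** $e_v$. The node is ***rising*** if $\mathrm{inc}(Q_v)>0$. Suppose that these have been defined strictly under $v$.

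A ***configuration*** of $T_v$ is a nonempty state $S$ of $T_v$ and an integer ***clock*** $y\ge0$ such that $w_u+y\le M$ for all $u\in\partial S$. The clock is the headroom that we allow a piece to use. The ***deficit*** of the configuration is

$$D=w(\partial S)+y-M.$$

If $\partial S\ne\emptyset$, a ***step*** does one of two things.

- If some $u\in\partial S$ has $b_u\le y$, take the first such $u$ in a fixed order and append $Q_u$ to $S$. If $u$ is rising, also set $y=e_u$. This is a ***move*** at $u$.
- Otherwise, increase $y$ by one. This is a ***tick***.

The ***defining run*** of $v$ starts at $(\{v\},0)$ and stops at the first configuration with $w(\partial S)\le w_v$ or $D=0$. Let $Q_v$ be the sequence executed, including $v$, and let $e_v$ be the final clock. Let $b_v$ be the maximum of $(w(\partial S)+y-w_v)^+$ over the run.

**Lemma 1.** *The following hold for every node $v$.*

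*(a) $e_v\le b_v\le M-w_v$. If $v$ is rising, then $b_v=M-w_v=e_v+\mathrm{inc}(Q_v)$.*

*(b) If $z\in Q_v\setminus\{v\}$, then $z$ is not rising, $b_z\le e_v$, and $Q_z$ is a contiguous part of $Q_v$. Hence any two pieces are nested or disjoint.*

*(c) Every prefix of $Q_v$ has increment at most $b_v$, and every proper prefix has increment at least $0$.*

*(d) A step in $T_v$ yields a configuration, and a move never increases $D$. A move at a rising node $u$ occurs only when $w_u+y=M$. It sets the clock back by $\mathrm{inc}(Q_u)$ and leaves $D$ unchanged.*

*Proof.* We use induction and begin with (d). A tick occurs only if $y+1\le b_u\le M-w_u$ for all frontier nodes $u$. A non-rising move replaces $u$ by nodes of total weight at most $w_u$. A rising move has $M-w_u=b_u\le y\le M-w_u$, and it ends with $w(\partial Q_u)+e_u=M$. This proves (d).

The defining run starts with $D\le0$. So it keeps $D\le 0$, takes every step with $D<0$, and makes no rising move. Its clock never decreases and its frontier weight never increases. With the induction hypothesis, this gives (b).

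Since $D\le0$, we have $b_v\le M-w_v$. If the run has a tick, the frontier weight after the last one exceeds $w_v$, so $b_v>e_v$. Otherwise $e_v=0$. If $v$ is rising, the run ends with $D=0$. This gives (a).

Each move of the run starts at a frontier weight in $(w_v,\ w_v+b_v-y]$ and uses a piece with barrier at most $y$. Applying (c) to that piece gives (c) for $v$. ∎

Part (c) has the following consequence.

**Observation 2.** *Let $R$ be a concatenation of non-rising pieces with barriers at most $y$. Then $\mathrm{inc}(R)\le0$, and every prefix of $R$ has increment between $\mathrm{inc}(R)$ and $y$.*

## 3 Using Certificates to Solve MinIO

In this section we reduce the approximation of MinIO to finding a schedule together with a certain inequality.

A ***certificate*** consists of an integer $\Gamma\ge0$ and a vector $f$ with two properties. First, $f$ is a sum of indicator vectors of at most $6\Gamma$ downward paths that avoid the root. Second, every valid schedule satisfies

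$$\frac{\Gamma}{4}\le 644\,\tau(T)+\sum_v f_v\frac{\tau_v}{w_v}. \tag{2}$$

We prove the following lemma in Section 4.

**Lemma 3.** *For any instance, we can in polynomial time compute a certificate $(\Gamma,f)$ and a valid schedule of cost at most $24\Gamma$.*

### 3.1 Cutting the Tree

The last term of (2) is small if the fractions $\tau_v/w_v$ have a small sum along each path. We arrange this by cutting the tree.

**Lemma 4.** *Given a rational vector $\hat\tau\ge0$, let node $v$ have length $\hat\tau_v/w_v$. In polynomial time we can find a set $Z$ of non-root nodes with $w(Z)\le48\hat\tau(T)$ such that every downward path avoiding $Z$ and the root has length at most $1/48$.*

*Proof.* Let $d(v)$ be the length of the path from the root to $v$. Choose $\rho$ uniformly in $[0,1/48)$. Put $v$ in $Z$ if the interval $(d(\mathrm{parent}(v)),d(v)]$ meets $\rho+\frac1{48}\mathbb Z$. The path condition always holds, and $v$ is chosen with probability at most $48\hat\tau_v/w_v$. There are $O(n)$ possible outcomes, and we take the lightest. ∎

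Delete the edge above each $z\in Z$. In the upper component, replace $z$ by a leaf of weight $w_z$, called a ***stub***. Apply Lemma 3 to every component. Let $\Gamma^Z$ and $f^Z$ be the sums of the resulting certificates, ignoring coordinates of stubs.

**Lemma 5.** *We obtain a valid schedule for $T$ of cost at most $w(Z)+24\Gamma^Z$. Moreover, $(\Gamma^Z,f^Z)$ is a certificate for $T$ whose paths avoid $Z$.*

*Proof.* Write every node of $Z$ in full, and run the components one at a time from the top, skipping the stubs. Waiting nodes of $Z$ occupy no memory, so this schedule is valid.

Now take any valid schedule for $T$ and restrict it to a component. Execute each stub immediately after its parent, and write none of it. Condition (1) for the stub follows from (1) for its parent, so the result is valid for the component. Summing (2) over the components proves the second claim. ∎

### 3.2 Reduction

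Let $\gamma=123696$.

**Lemma 6.** *Lemma 3 implies a polynomial-time $\gamma$-approximation for MinIO.*

*Proof.* Given $\hat\tau\ge0$, compute $Z$ and $(\Gamma^Z,f^Z)$ as above. ***Accept*** $\hat\tau$ if it satisfies (2) for this certificate. In that case

$$\Gamma^Z/4\le644\,\hat\tau(T)+6\Gamma^Z/48,$$

so $\Gamma^Z\le5152\,\hat\tau(T)$. Lemma 5 then gives a schedule of cost at most $(48+24\cdot5152)\hat\tau(T)=\gamma\hat\tau(T)$.

Fix an integer $C\ge0$ and let $\eta=1/(2\gamma)$. Run the ellipsoid method [6] on $\{\hat\tau\ge0:\hat\tau(T)\le C+\eta\}$. When a center in this set is not accepted, use its violated inequality (2) as the cut. All cuts have polynomial encoding length.

Suppose that $\mathrm{OPT}\le C$, and let $\tau^*$ be optimal. The coefficients of (2) are nonnegative, so no cut removes any point of the cube $\tau^*+[0,\eta/n]^n$. The volume bound for the ellipsoid method therefore forces acceptance within polynomially many iterations. We report failure if this bound is exceeded. On acceptance the schedule costs at most $\gamma C$, since its cost is an integer.

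Binary search on $[0,w(T)]$ finds a successful $C$ such that either $C=0$ or $C-1$ fails. In both cases $C\le\mathrm{OPT}$. ∎

## 4 Computing Schedules and Certificates

In this section we prove Lemma 3. The algorithm grows a state $E$ of $T$ by appending pieces. Nodes of $E$ are ***swept***, and the order in which they are appended is the ***sweep order***. We later rearrange this order to obtain the schedule.

At any time the algorithm takes steps in one subtree $T_r$, where $r$ is the ***active root***. Its configuration is $(S,y)$ with $S=E\cap T_r$. Nodes of $\partial E$ outside $T_r$ are ***parked***, and they will be written in full.

### 4.1 Looking Beyond the Frontier

A good schedule may run ahead of the sweep in order to write nodes beyond the frontier. We first measure what it takes to reach such nodes.

**Ages and Witnesses.** For $0\le\theta\le e_u$, let $W_u(\theta)$ be the state of the defining run of $u$ when its clock first equals $\theta$. Every node of $\partial W_u(\theta)$ has barrier at least $\theta$.

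Suppose that $u$ is given an integer ***age*** $t\in[0,b_u]$. Let $\theta_u$ be the largest maximizer of

$$w(\partial W_u(\theta))+\theta\qquad\text{over }0\le\theta\le\min\{t,e_u\}.$$

The ***witness*** of $u$ is $W_u=W_u(\theta_u)$. Give age $\theta_u$ to each node of $\partial W_u$ and recurse.

Thus, ages on $\partial E$ determine a partition of $T\setminus E$ into witnesses. The nodes that receive ages are called ***heads***. Ages do not increase down the tree. By Lemma 1(b), every unswept rising node is a head.

Initially $E=\emptyset$ and the root has age $0$, so every node is a head of age $0$. A tick to clock $y$ replaces the age $t$ of each node of $\partial S$ by $\max\{t,y\}$. When a piece is appended, the new frontier nodes keep their ages. The proof of Lemma 7 shows that they were already heads.

**Levels and Climbs.** The ***level*** of a node is $\lambda_u=w_u$ if $u$ is a head, and $\lambda_u=\lambda(\mathrm{ch}(u))$ otherwise. For a swept node, this is the frontier weight under it.

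For a head of age $t\ge1$, define its ***climb***, ***lag***, and ***reduced climb*** by

$$c_u=\mathrm{inc}(W_u),\qquad q_u=t-\theta_u,\qquad o_u=c_u-q_u.$$

A head of age $0$ has $c_u=o_u=\infty$ and $q_u=0$. For all other nodes the three quantities are $0$.

**Lemma 7.** *The following hold throughout the sweep.*

*(a) $0\le o_u\le c_u$. If $c_u<\infty$, then $\lambda(\mathrm{ch}(u))=\lambda_u+c_u$. Every head has $c_u>0$ and $c_u\ge\mathrm{inc}(Q_u)$.*

*(b) No node ever becomes a new head, ages of heads never decrease, and $c_u$ and $o_u$ never increase. If $q_u>0$, then $o_u$ is strictly smaller than at any smaller age.*

*(c) The level $\lambda_z$ increases only when a rising piece in $T_z$ is appended.*

*Proof.* Consider a head of age $t\ge1$. Then $b_u\ge1$, so every $W_u(\theta)$ has frontier weight above $w_u$. These weights are nonincreasing in $\theta$ and are at least $w(\partial Q_u)$.

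Let $P(t)$ be the maximum in the definition of $\theta_u$, so that $o_u=P(t)-t-w_u$. If $t\le e_u$, then $P(t)>w_u+t$. Otherwise $P(t)=w_u+b_u\ge w_u+t$. This gives the inequalities in (a), and the identity follows from the definitions.

When $t$ grows by one, $P(t)$ grows by at most one and $\theta_u$ does not decrease. So $c_u$ and $o_u$ are nonincreasing in $t$. If $q_u>0$, then $P(t)=P(t-1)$, which gives the strict decrease.

Suppose the age of $u$ rises and its witness grows to $W'$. A node $z\in\partial W'$ was already a head. Otherwise it lay in the old witness of some $a\in W'$, but that witness is contained in $W'$ by Lemma 1(b). The old age of $z$ was at most the old $\theta_u$, and hence at most its new age. Induction down the tree gives (b). The same argument with $W'=Q_u$ shows that the frontier nodes created by appending $Q_u$ were heads.

For (c), let $X$ be the largest state of $T_z$ that contains no head, so $\lambda_z=w_z+\mathrm{inc}(X)$. This state contains the piece of each of its nodes. It therefore grows by disjoint unions of whole pieces. A rising piece enters $X$ only when it is appended to $E$. ∎

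### 4.2 The Sweep

To ***activate*** a node $u\in\partial E$, append $Q_u$ and set $r=u$ and $y=e_u$. The resulting deficit is at most $0$.

An activated node is declared ***heavy***. In addition, after each step or activation, every swept $v\in T_r$ with $\lambda_v+y\ge M$ becomes heavy, and it remains so. Whenever some nodes become heavy, a lowest one of them becomes the ***focus***.

The ***debris*** is the set of nodes of $\partial S$ that are not under the focus. To ***split*** is to make the focus the active root, which parks the debris.

**Bundles.** Part of the sweep is divided into ***phases***, each with a ***scale*** $\Delta$. A phase continues for as long as one set of writes can serve all of it. We mark values at the start of the current phase with a superscript $0$.

A ***bundle*** is an antichain $A\subseteq S\cup\partial S$ of nodes strictly under the focus. Its ***capacity*** is $\lambda(A)$, and its ***wear*** is

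$$\phi(A)=\sum_{u\in A}(\lambda^0_u-\lambda_u)+\sum_{a\in\mathrm{anc}(A)}c^0_a .$$

The first sum is the progress that we give up by postponing the subtrees of $A$. The second is the extra memory needed to reach $A$ at the start of the phase. There are at most $n$ terms, and they are nonnegative by Lemma 7 and Lemma 9 below.

Let $\tilde\phi$ be obtained by rounding each term down to a multiple of $\Delta/(16n)$. The ***test*** finds a bundle $A^*$ that maximizes $\lambda(A)-160\tilde\phi(A)$ subject to $\tilde\phi(A)\le\Delta/16$, with fixed tie-breaking. It ***passes*** if $\lambda(A^*)\ge5\Delta$.

The test is a polynomial-time knapsack dynamic program on the tree, since there are only $n+1$ relevant rounded budgets. At each node we take nothing, take the node, or pay its climb and combine solutions for its children.

**Lemma 8.** *If the test passes, then $\phi(A^*)\le\Delta/8$. If it fails, then for every bundle $A$ with $\phi(A)\le\Delta/32$, the frontier nodes under $A$ but not under $A^*$ weigh at most $160\phi(A)$.*

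*Proof.* Rounding loses at most $\Delta/16$, which gives the first claim. If the test fails, comparison with the empty bundle gives $\tilde\phi(A^*)<\Delta/32$. The highest nodes of $A\cup A^*$ then form a bundle of rounded wear at most $\tilde\phi(A^*)+\phi(A)\le\Delta/16$. Comparing it with $A^*$ gives the second claim. ∎

**The Algorithm.** Activate the root of $T$, and then repeat the following ***round***.

1. ***Coast.*** While $D\le0$, split and then take a step. If $\partial S$ is empty, activate a parked node instead of taking a step, and halt if there is none.
2. ***Phases.*** Start a phase whose scale $\Delta$ is the least power of two with $\Delta\ge D$. Run the test. As long as it passes, take a step and run it again. Whenever a step makes $D>\Delta$, double $\Delta$ and start a new phase before testing.
3. ***Cool-down.*** Once the test fails, split. Take steps until $\Delta$ ticks have been made, a node becomes heavy, or $\partial S$ is empty. Then split again.

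Every phase starts with $D>\Delta/2$ and has $D\le\Delta$ throughout. Let $\Gamma$ be the sum of the scales of all failed tests.

**Lemma 9.** *The sweep has the following properties.*

*(a) A move at a rising node makes that node heavy. If a step makes $v$ heavy, then $\lambda_v+y=M$ after the step. Before the step, $\lambda_v\ge M-\bar y$, where $\bar y$ is the larger of the clocks before and after it.*

*(b) The heavy nodes of $T_r$ form a state of $T_r$, and none is strictly under the focus. A step can only move the focus downward.*

*(c) If the debris is nonempty, its weight is at most the deficit at the time the focus became heavy.*

*(d) Let $z$ be strictly under the focus. If $z$ is swept, then it is not rising and $b_z\le y$. If it is a head, its age is at most $y$. Every prefix $L$ of the sweep so far satisfies $w_z+\mathrm{inc}(L\cap T_z)\le M$.*

*Proof.* (a) For a node that is already swept, a tick raises $\lambda_v+y$ by one and a move does not raise it. This settles the case of a tick, and shows that a move at $u$ can make only nodes $v\in Q_u$ heavy. After that move, $\lambda_v+y$ is at most the old value of $w_u+y$, which is at most $M$. So if $v$ becomes heavy, both equal $M$. This is always the case when $v=u$ is rising. The level of $v$ before the move was $w_u$ if $v=u$, and otherwise it was at least the new level by Lemma 7(c).

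(b) The level of a swept node is at least that of each child, so the heavy nodes form a state. Outside the phases, steps are taken with the focus at $r$. Within a phase, a step follows a passed test, so the focus has level at least $5\Delta$. Every $v\in S\cup\partial S$ incomparable with the focus then has $\lambda_v+y\le M-4\Delta$. By the proof of (a), all new heavy nodes lie strictly under the focus. A lowest one becomes the new focus.

(c) The bound holds when the focus becomes heavy, because its level is then at least $M-y$. No rising move occurs until the focus changes.

(d) Ticks and non-rising moves preserve the first two claims. After an activation or a rising move at $u$, the focus lies in $Q_u$ and $y=e_u$. The claims then follow from Lemma 1(b) and $\theta_u\le e_u$.

For the last claim, consider an appended piece $Q_u$ that meets $T_z$. If $z\in Q_u$, the frontier weight in $T_z$ stays at most $w_u+b_u\le M$. Otherwise $z$ was swept and not heavy, and this weight stays at most $\lambda_z+b_u\le\lambda_z+y<M$, with values taken before the move. ∎

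### 4.3 Converting the Sweep to a Valid Schedule

Parked nodes are written in full, so we only need to consider memory within $T_r$. In particular, activations cost nothing.

**Lemma 10.** *A move costs at most $D^+$. Also, let $S\subseteq S'$ be states with $w(\partial S)+y\le M+K$, where $K\ge 0$. Suppose that for each $z\in\partial S$, the set $S'\cap T_z$ has an execution order $R_z$ with $\mathrm{inc}(R_z)\le0$ whose prefixes have increment at most $\min\{y,M-w_z\}$. Then going from $S$ to $S'$ costs at most $2K$.*

*Proof.* A move at $u$ needs at most $M+D$, of which at most $M$ lies in $T_u$. Write $D^+$ units of the other frontier nodes, or all of them if they weigh less.

For the second claim, run the sequences $R_z$ one after another. Each needs at most $M+K$, of which at most $M$ lies in $T_z$. Order both $\partial S$ and $\partial S'$ consistently with the order of these subtrees. Write the last $K$ units of $\partial S$ and the first $K$ units of $\partial S'$, or all units where there are fewer. While $R_z$ runs, the frontier outside $T_z$ either has $K$ written units or is written entirely. ∎

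**Lemma 11.** *If the test passes at configuration $(S,y)$ of a phase, then going from $S^0$ to $S$ costs at most $27\Delta/4$.*

*Proof.* Let $A=A^*$ and $K=\Delta+\phi(A)\le9\Delta/8$. Let $B$ be the set of nodes of $\mathrm{anc}(A)$ that were heads at the start of the phase. Using their witnesses at that time, define

$$S'=S^0\cup\bigcup_{a\in B}W_a.$$

This is a state. It is contained in $S$ because each $a\in B$ is now swept.

Let $\Lambda$ be the set of nodes of $\partial S'$ under $A$. Then $w(\Lambda)=\lambda^0(A)\ge5\Delta$. With $g=w(\Lambda)-\lambda(\Lambda)$ we have $\phi(A)=g+c^0(B)$.

For $z\in\Lambda$, let $R_z$ be the sweep order on $S\cap T_z$. By Lemmas 1(b) and 9(d), Observation 2 applies to $R_z$. We proceed in three stages.

*Reaching $\Lambda$.* We go from $S^0$ to $S'$ one witness at a time. By the choice of $\theta_a$ and the proof of Lemma 1(c), every prefix of $W_a$ has increment at most $c^0_a+\theta_a$. By Lemma 9(b) and (d), $\theta_a\le y^0$. So any order of the witnesses that respects precedence needs at most $w(\partial S^0)+c^0(B)+y^0\le M+K$.

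Let the size of a node $a$ be $w(\partial S'\cap T_a)$, and let $s=w(\partial S')\ge5\Delta$. The nodes of $B$ of size above $s/2$ form a chain, and we execute their witnesses first. While $W_a$ runs, at most $M$ is needed in $T_a$. The set of frontier nodes outside $T_a$ only grows as $a$ descends the chain, so it suffices to write the first $K$ units that join this set.

If a frontier node now has size above $s/2$, it belongs to $\partial S'$. We write $K$ units of it and execute the remaining witnesses.

Otherwise, divide the frontier into two groups, each of total size at least $s/3$. Each group has current weight at least $s/3-\phi(A)\ge K$. Write $K$ units of the second group and execute the witnesses under the first. Then write $K$ units of the first group's new frontier and execute the rest. This stage costs at most $3K$.

*Working outside $\Lambda$.* Write $K$ units of $\Lambda$. Execute, in sweep order, the nodes of $S\setminus S'$ that are not under $\Lambda$. If the sweep executed such a node from state $L$, we execute it from $(L\cup S')\setminus\bigcup_{z\in\Lambda}T_z$. Our need exceeds that of the sweep by

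$$\sum_{a\in B}\mathrm{inc}(W_a\setminus L)-\sum_{z\in\Lambda}\mathrm{inc}(L\cap T_z).$$

The set $L\cap W_a$ is either all of $W_a$ or a proper prefix of $Q_a$. So the first sum is at most $c^0(B)$ by Lemma 1(c). The second sum is at least $-g$ by Observation 2. The sweep needs at most $M+\Delta$, so we need at most $M+K$.

*Working under $\Lambda$.* The frontier now weighs $w(\partial S)+g\le M+K-y$. By Observation 2 and Lemma 9(d), Lemma 10 applies to the sequences $R_z$. This stage costs at most $2K$.

The total is at most $6K\le27\Delta/4$. ∎

**Lemma 12.** *The sweep yields a valid schedule of cost at most $24\Gamma$.*

*Proof.* Coasting is free by Lemmas 9(c) and 10. Consider a round whose test fails at scale $\Delta$. Apply Lemma 11 to the last passed test, if any, of each phase. The scales double, so this costs at most $13.5\Delta$ in total. The steps between phases are ticks. The step leading to the failed test costs at most $\Delta$, and so does the first split.

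The cool-down has $D\le2\Delta$ throughout. Before its last step, no move is rising, no node becomes heavy, and the clock advances by at most $\Delta$. So Observation 2 and Lemma 9(d) let us apply Lemma 10 with $K=2\Delta$, at cost $4\Delta$. The last step and the second split each cost at most $2\Delta$. The total is at most $23.5\Delta$. ∎

### 4.4 Building the Certificate

Fix any valid schedule, with write vector $\tau$, and let $x=w-\tau$. We charge each failed test partly to a potential and partly to a set of paths. The paths will not depend on $\tau$.

**Prizes and Potentials.** A node is ***retired*** if it is heavy, or if it is swept and lies outside $T_r$. Retirement is permanent. The ***prize*** of $u$ is $\pi_u=0$ if $u$ is retired, and $\pi_u=(\lambda_u-x_u)^+$ otherwise.

By Lemmas 7(c) and 9, the level of a node does not increase before it retires. So unretired nodes have $\lambda_u\le w_u$, and prizes never increase. Initially $\pi=\tau$.

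For $\kappa\in\{c,o\}$, the ***$\kappa$-value*** of an antichain $A$ is $\pi(A)-\kappa(\mathrm{anc}(A))$. Let $\Psi_\kappa$ be $2\pi(T)$ minus the largest $\kappa$-value of an antichain of $T$. Then $\Psi=\Psi_c+\Psi_o$ is a nonnegative integer, and it is initially at most $4\tau(T)$.

Let $N_\kappa$ be the largest $\kappa$-value of an antichain strictly under $r$, and call such an antichain ***$\kappa$-optimal***. The node $r$ and its ancestors have zero prize and zero climb. So the maximization over $T$ separates into independent problems inside and outside $T_r$.

Let $A$ be $\kappa$-optimal at some time, and let primes denote any later time. Extending $A$ to a best antichain of $T$ and evaluating it at the later time gives

$$\Psi_\kappa-\Psi'_\kappa\ \ge\ (\pi-\pi')(T)+(\kappa-\kappa')(\mathrm{anc}(A))\ \ge\ 0. \tag{3}$$

The next lemma is the only place in this subsection where we use the validity of the schedule.

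**Lemma 13.** *Suppose that $\partial S$ is nonempty and all its nodes have age $y$. Let $H$ be the set of heavy nodes strictly under $r$. Then*

$$N_o\ge D-\sum_{v\in H}(M-y-x_v)^+.$$

*Proof.* Define $\ell_u=x_u$ for heads of age $0$. For all other nodes define

$$\ell_u=\min\{\lambda_u,\ x_u,\ \ell(\mathrm{ch}(u))-q_u\}.$$

Suppose $T_u$ has no retired node. By Lemma 7(a), $\lambda_u-\ell_u$ is the larger of $\pi_u$ and $(\lambda-\ell)(\mathrm{ch}(u))-o_u$. So it is the best $o$-value within $T_u$, counting only ancestors in $T_u$. If $F$ is the set of highest non-heavy nodes of $T_r$, it follows that $N_o=\lambda_r-\ell(F)$.

Let $S_i$ be the state of the fixed schedule after $i$ executions. Let $\mu_u(i)=x_u$ if $u\notin S_i$, and $\mu_u(i)=x(\partial S_i\cap T_u)$ otherwise. By (1), $0\le\mu_u(i)\le M$.

Call a sequence ***$(a,t)$-blocked*** if it reaches a value of at least $a+t$ without first falling below $a$. A nonempty sum of $(a_j,t)$-blocked sequences is $(\sum_j a_j,t)$-blocked, as we see by taking the first index at which one of them reaches its target.

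For $u\in T_r$ with $\lambda_u>0$, let $t_u$ be its age if it is a head. Otherwise let $t_u$ be the common age of the highest heads under it. We claim that $\mu_u$ is $(\ell_u,t_u)$-blocked. This is immediate for heads of age $0$.

Any other such $u$ has a child of positive level, and all such children $z$ have $t_z=t_u-q_u$. Children of level $0$ have $\ell_z=0\le\mu_z$. By induction, the sum of $\mu_z$ over the children is $(\ell(\mathrm{ch}(u)),\,t_u-q_u)$-blocked. This sum is constant up to and including the execution of $u$, and it equals $\mu_u$ from then on. Before that, $\mu_u=x_u\ge\ell_u$. Hence $\mu_u$ reaches $\ell(\mathrm{ch}(u))+t_u-q_u\ge\ell_u+t_u$ without falling below $\ell_u$. This proves the claim.

Since $\mu_v\le M$, the same argument gives $\ell(\mathrm{ch}(v))\le M-y$ for every swept $v\in T_r$. (This is trivial if $\lambda_v=0$.) For $v\in H$ we therefore have

$$\ell_v=\min\{x_v,\ell(\mathrm{ch}(v))\}\ge\ell(\mathrm{ch}(v))-(M-y-x_v)^+.$$

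Summing over $H$ and using $\ell(\mathrm{ch}(r))\le M-y$ gives $\ell(F)\le M-y+\sum_{v\in H}(M-y-x_v)^+$. The lemma follows because $D=\lambda_r+y-M$. ∎

**Epochs.** The ***epoch*** of a failed test is the time since the previous failed test, or since the beginning. Fix a failed test with scale $\Delta$, and let $\delta$ be the decrease in $\Psi$ during its epoch.

Lemma 13 concerns reduced climbs, whereas bundles pay full climbs. We next find a moment at which the difference does not matter.

**Lemma 14.** *Suppose $\delta\le\Delta/32$. There is a moment in the epoch, after its last change of active root and no later than the start of its last phase, at which $N_c\ge\Delta/4-\delta_1$. Here $\delta_1$ is the decrease in $\Psi$ in the epoch up to that moment.*

*Proof.* Let the ***origin*** be the last change of active root in the epoch, not counting the first split of a cool-down. If there is no such change, the origin is just after that split. At the origin the focus is $r$.

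Let $j$ be the number of ticks from the origin to the start of the last phase, where $D>\Delta/2$. For the first kind of origin, the deficit there is at most $0$, so $j>\Delta/2$. For the second kind, the cool-down made all of its $\Delta'$ ticks, where $\Delta'$ is the previous failed scale, and it began with deficit at most $\Delta'$. Then $\Delta/2<\Delta'+j\le2j$. In both cases $j\ge\lceil\Delta/4\rceil$.

Consider the last $\lceil\Delta/4\rceil$ of these ticks. After each of them $D>\Delta/4$, because only ticks increase $D$.

Call a tick a ***record*** if it reaches a clock value larger than all others since the origin. The number of other ticks is at most the total amount by which rising moves set the clock back.

No rising move occurs between the origin and the first phase, since it would cause a change of active root. If a completed phase contains a rising move at $u$, then $u$ is a proper ancestor of that phase's last bundle by Lemma 9(a) and (b). It contributes $c_u^0\ge\mathrm{inc}(Q_u)$ to the wear. By Lemma 8, the total setback in completed phases is therefore less than $\Delta/8$. So more than $\Delta/8$ of our ticks are records.

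Since $\Psi$ is an integer and $\delta\le\Delta/32$, one of these record ticks leaves $\Psi$ unchanged. Let $y$ be its new clock value. By Lemma 9(d) at the origin, all heads in $T_r$ have age below $y$ before this tick. After it, all nodes of $\partial S$ have age $y$.

Let $A$ be $o$-optimal before the tick. By (3), the tick changes no prize and no reduced climb on $\mathrm{anc}(A)$. Since $\Psi_o$ is unchanged, $A$ remains $o$-optimal.

Suppose some node of $\mathrm{anc}(A)$ now has positive lag, and take a highest one. The heads above it have no lag, so its age is $y$. By Lemma 7(b) its reduced climb has just decreased, a contradiction. Thus $c=o$ on $\mathrm{anc}(A)$, and $N_c\ge N_o$.

Finally, apply Lemma 13. Each $v\in H$ became heavy after the origin. By Lemma 9(a), it then lost a prize of at least $(M-y-x_v)^+$. By (3), these losses total at most $\delta_1$. ∎

**Paths.** All unmarked values now refer to the moment of the failed test. Send $w_u$ units of flow from $r$ down to each $u\in\partial S$. From there on, each node of finite climb passes all its flow to its children, in integer amounts, so that no child receives more than its level. Lemma 7(a) makes this possible. Let $p_u\le\lambda_u$ be the flow at $u$, with $p_r=\lambda_r$.

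Let $U$ consist of the debris and the frontier nodes under $A^*$. By Lemma 9(c) and the failure of the test, $w(U)\le6\Delta$. Let $p^U$ be the part of the flow that passes through $U$, restricted to the nodes strictly under $r$. It is a sum of at most $6\Delta$ downward paths.

**Lemma 15.** $\displaystyle \frac\Delta4\le161\,\delta+\sum_v p^U_v\frac{\tau_v}{w_v}.$

*Proof.* We may assume that $\delta\le\Delta/32$. Take a $c$-optimal antichain at the moment given by Lemma 14, and mark values at that moment with a superscript $1$. Let $A$ consist of its members that still have positive prize at the failed test. By (3),

$$(\pi^1-\pi)(T)+(c^1-c)(\mathrm{anc}(A))\le\delta-\delta_1. \tag{4}$$

Together with Lemma 14, this gives $\pi(A)-c(\mathrm{anc}(A))\ge\Delta/4-\delta$.

The difference $\lambda-p$ is nonnegative on $T_r$ and is zero at $r$. For a node $a\in T_r$ of finite climb, its sum over $\mathrm{ch}(a)$ exceeds its value at $a$ by $c_a$. Hence $(\lambda-p)(A)\le c(\mathrm{anc}(A))$. For $u\in A$ we have $\lambda_u\le w_u$, so

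$$\pi_u=\lambda_u-x_u\le\lambda_u\frac{\tau_u}{w_u}\le p_u\frac{\tau_u}{w_u}+(\lambda_u-p_u).$$

Combining these bounds,

$$\frac\Delta4-\delta\ \le\ \sum_{u\in A}p_u\frac{\tau_u}{w_u}\ \le\ \sum_v p^U_v\frac{\tau_v}{w_v}+(p-p^U)(A).$$

It remains to show that $(p-p^U)(A)\le160\delta$.

Replace each unswept member of $A$ by the frontier node that it is under. The focus and its ancestors are retired, so each resulting node is either strictly under the focus or incomparable with it. Flow through nodes of the second kind passes through the debris, and so belongs to $p^U$. The nodes of the first kind form a bundle $A'$.

A swept $u\in A'$ has positive prize, so $\lambda^0_u-\lambda_u=\pi^0_u-\pi_u\le\pi^1_u-\pi_u$. A frontier node in $A'$ has had constant level. Each $a\in\mathrm{anc}(A')$ is swept and lies in $\mathrm{anc}(A)$, so $c^0_a\le c^1_a=c^1_a-c_a$. Thus (4) gives $\phi(A')\le\delta$.

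By Lemma 8, the frontier nodes under $A'$ and outside $U$ weigh at most $160\delta$. Each unit of flow meets the antichain $A$ at most once, so $(p-p^U)(A)\le160\delta$. ∎

### 4.5 Putting It All Together

*Proof of Lemma 3.* Lemma 12 gives the schedule. Let $f$ be the sum of the vectors $p^U$ over all failed tests. The epochs are disjoint, so their values of $\delta$ sum to at most $4\tau(T)$. Summing Lemma 15 gives (2).

We now bound the running time. Moves, activations, new heavy nodes, and changes of active root each occur at most $n$ times. In a round with none of these events, the cool-down raises $D$ above $\Delta$, so the next round has at least twice the scale. Since $D\le w(T)$, there are polynomially many rounds and phases.

Between these events, the outcome of the test changes only when a new phase starts. Consecutive ticks can therefore be processed together, and the same is true in the defining runs. The function maximized by $\theta_u$ has $O(n)$ linear segments, so witnesses can be computed in polynomial time. The constructions in Section 4.3 and the flows are explicit. ∎

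Lemmas 3 and 6 now give our main result.

**Theorem 16.** *There is a deterministic polynomial-time algorithm that, for every instance of MinIO, returns a valid schedule of cost at most $123696\cdot\mathrm{OPT}$.*

### 4.6 NP-hardness

We finish by showing that exact solutions are hard to find. The reduction forces every partial write to be a complete one.

**Theorem 17.** *MinIO is strongly NP-hard, even if only the root has more than one child.*

*Proof.* We reduce from vertex cover. Let the graph have vertices $1,\dots,N$ and edges $E_1,\dots,E_m$, and let the target size satisfy $1\le k\le N-2$. Set $R=2m+2$, $M=NR$, and $\beta_j=2(m-j)+1$. For each vertex $i$ and each $1\le j\le m$, define

$$a_{i,0}=R,\qquad a_{i,1}=R-1,\qquad a_{i,j+1}=\beta_j+\mathbf 1[i\in E_j],$$

$$d_0=kR,\qquad d_1=k(R-1),\qquad d_{j+1}=k\beta_j+1.$$

The numbers $a_{i,j}$ decrease with $j$.

The root has weight $1$. For each vertex $i$, attach a path $u_{i,0},h_{i,0},\dots,u_{i,m+1},h_{i,m+1}$ below the root, with weights

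$$w(u_{i,j})=a_{i,j},\qquad w(h_{i,j})=M+d_j-\sum_{i'\ne i}a_{i',j}.$$

Since $N\ge k+2$, we have $a_{i,j}<w(h_{i,j})\le M$. All numbers are polynomially bounded. We show that $\mathrm{OPT}\le kR$ if and only if the graph has a vertex cover of size $k$.

Let $C$ be such a cover, and write $u_{i,0}$ in full for each $i\in C$. Execute the root. Then, for $j=0,\dots,m+1$, let each path $i\notin C$ in turn execute $u_{i,j}$ and $h_{i,j}$. The left side of (1) is at most $M+d_j-\sum_{i\in C}a_{i,j}\le M$. Finally, execute the paths of $C$ one at a time. This schedule is valid and costs $kR$.

Conversely, consider a valid schedule of cost at most $kR$. Fix $j$, and let $i$ be the first path to execute its node $u_{i,j}$. At that moment each other path $i'$ has a frontier node $z_{i'}$ of weight at least $a_{i',j}$. Condition (1) gives

$$\sum_{i'\ne i}\bigl(a_{i',j}-w(z_{i'})+\tau(z_{i'})\bigr)\ge d_j. \tag{5}$$

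For $j=0$, this shows that the numbers $t_i=\tau(u_{i,0})$ sum to $kR$ and that nothing else is written. So for every $j$, a term of (5) can be positive only if $z_{i'}=u_{i',0}$. It follows that

$$\sum_i(a_{i,j}-R+t_i)^+\ge d_j. \tag{6}$$

Let $C=\{i:t_i>0\}$. For $j=1$, inequality (6) reads $kR-|C|\ge kR-k$. Since each $t_i\le R$, we conclude that $|C|=k$ and $t_i=R$ on $C$. The remaining cases of (6) give $\sum_{i\in C}a_{i,j+1}\ge k\beta_j+1$. Hence $C$ meets every edge $E_j$. ∎

## 5 Conclusion

Minimizing the I/O volume of a task tree is strongly NP-hard even when partial writes are allowed. Nevertheless, it can be approximated within a constant factor in polynomial time, with no extra memory.

Our constant is too large to be a practical guarantee, and the algorithm relies on the ellipsoid method. We do not know whether a combinatorial algorithm achieves a small ratio, or whether MinIO has a polynomial-time approximation scheme.
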